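\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\us}{\,\mu\mathrm{s}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Quantifying Phonon-Mediated Quasiparticle Poisoning in Superconducting Quantum-Classical Hybrid Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Single flux quantum (SFQ) controllers generate quasiparticles (QPs) that relax nearby qubits. A lag between the end of SFQ operation and the peak of the QP density is commonly read as a phonon propagation time, and hence as a sign that phonons dominate. In this study, we show that a lag is neither necessary nor sufficient for phonon dominance, and we replace this criterion with a lower bound on the phonon share of the poisoning. The bound needs one recovery trace and no model of phonon emission or transport, and it is the best possible under these conditions. Applied to the published curve for a monolithic SFQ-qubit chip, it assigns at least 65\% of the time-integrated QP density to phonons. Two physical conditions on the phonon channel raise this to 82\%. We also solve ballistic phonon transport exactly in a chip with diffusely reflecting faces. For weak losses, transit across that chip adds less than 3.2~$\mu$s to the mean delay, while the observed lag is 10~$\mu$s. With partially absorbing faces, the phonon flux falls as the inverse fourth power of distance, which limits the isolation that spacing can provide.
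\end{abstract}

\maketitle

\section{INTRODUCTION}

Wiring to room temperature is a major obstacle to larger superconducting quantum processors. Single flux quantum (SFQ) circuits could remove much of it by generating control pulses next to the qubits~\cite{mcdermott}. Their switching also breaks Cooper pairs, and the resulting quasiparticles (QPs) limited the first on-chip SFQ gates to a fidelity of about 95\%~\cite{leonard}. A multi-chip module reached 98.8\%~\cite{mcm}, and a discrete, shielded controller has recently exceeded 99.9\%~\cite{controller}. Both moved the controller off the qubit chip. Closer integration requires knowing how much of the poisoning each propagation channel carries, since phonons and photons call for different remedies.

Previous research has identified the channel mainly from timing. Patel \emph{et al.} used time-resolved injection to separate phonon transport from QP diffusion~\cite{patel}. Iaia \emph{et al.} saw the relaxation rate peak $30\us$ after an injection pulse and compared this lag with a phonon diffusion time. They confirmed the role of phonons with a second chip carrying absorbers~\cite{iaia}. The absence of a lag was used as evidence for photons in Ref.~\cite{mcm}. The work closest to ours is that of K.~Liu \emph{et al.}~\cite{source}, who observed a lag of about $10\us$ on a monolithic SFQ-qubit chip. They concluded from its order of magnitude that phonon-mediated propagation probably dominates.

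Later modeling has followed two routes. Monte Carlo simulations resolve the chip geometry and use fitted or assumed loss parameters~\cite{yelton,celi}. Analytical kinetic theory describes phonon down-conversion but averages over position~\cite{lamagna}. To our knowledge, no earlier work bounds the share of a channel from a single trace without a transport model.

This paper derives such a bound and shows that it is optimal. The bound turns the qualitative conclusion of Ref.~\cite{source} into a quantitative one. We then obtain the phonon flux and mean delay at any position in closed form, which separates the time that phonons spend crossing the chip from the time that they are stored in it. The work is analytical, and all experimental inputs are published values.

\section{MODEL AND RESULTS}

We consider the pulse sequence of Ref.~\cite{source}. The SFQ circuit runs at a fixed clock frequency during $-T<t<0$. The normalized excess QP density $x(t)$ at the qubit junction is then measured for recovery times $t\ge0$ through the excess relaxation rate, which is proportional to it~\cite{wang}. We write $t_{\rm p}$ for the time of the peak and
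\begin{equation}
A=\int_0^\infty x(t)\,\dd t
\end{equation}
for the area under the recovery trace. Derivatives at $t=0$ are taken from the right.

\subsection{Propagation Channels}

We distinguish the same three channels as Ref.~\cite{source}: photons emitted by the SFQ pulses, direct diffusion through the film, and substrate phonons. Direct diffusion is negligible over millimeters (see Appendix~\ref{app:diff}). Recombination in the qubit electrodes is also negligible, being below 1\% of the trapping rate for the parameters of Ref.~\cite{source}. The density is therefore a sum of nonnegative photon and phonon parts, $x=x_\gamma+x_\ph$.

Photons break pairs at the qubit junction~\cite{houzet}. We assume that they do so at a constant rate while the clock runs and not afterward. The response to an instant of such generation is taken to be
\begin{equation}
h_\gamma(t)=\sum_j c_j e^{-s_jt},\qquad c_j\ge0,\quad s_j\ge s>0 .
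\label{eq:photon}
\end{equation}
A single term with $s_1=s$ gives the usual single-rate model $\dot x=g-sx$, with generation rate $g$ and trapping rate $s$~\cite{wang,source,yelton}. Several terms allow for diffusion and nonuniform trapping in the electrodes. The $c_j$ are then proportional to squared eigenmode amplitudes, because QPs are created and detected at the same place.

The quantity that we wish to determine is the phonon share
\begin{equation}
F=\frac{\int_{-T}^\infty x_\ph\,\dd t}{\int_{-T}^\infty x\,\dd t}.
\end{equation}
It includes the interval of SFQ operation, during which $x$ is not measured. We say that phonons dominate if $F>1/2$.

\subsection{Lower Bounds on the Phonon Share}

Let $q=1-e^{-sT}$, and let $X\le sA$ be an upper bound on $x_\gamma(0)$. Our main result is (see Appendix~\ref{app:bound})
\begin{equation}
F\ \ge\ \frac{q\,(A-X/s)}{q\,(A-X/s)+TX}.
\label{eq:main}
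\end{equation}
The phonon share of the peak density obeys
\begin{equation}
F_{\rm p}\equiv\frac{x_\ph(t_{\rm p})}{x(t_{\rm p})}\ \ge\ 1-\frac{Xe^{-st_{\rm p}}}{x(t_{\rm p})}.
\label{eq:peak}
\end{equation}

With no knowledge of the phonon channel, we can always take
\begin{equation}
X=x(0).
\label{eq:X1}
\end{equation}
This choice allows any chip geometry, crystal anisotropy, phonon spectrum, or nonlinearity of the source. It cannot be improved without further information: every trace allowed by the single-rate model is reproduced exactly by a pair of channels that gives equality in Eqs.~(\ref{eq:main}) and (\ref{eq:peak}). In this model, a trace therefore establishes phonon dominance by itself if and only if
\begin{equation}
\frac{A}{x(0)}>\frac{T}{1-e^{-sT}}+\frac1s .
\label{eq:criterion}
\end{equation}

In the extremal case, no phonons arrive until the clock stops. Two physical conditions exclude so abrupt an onset.

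(a) The QP density $y$ in the SFQ circuit is driven at a constant rate while the clock runs and decays by trapping and recombination. The phonon emission is a nonnegative combination of the drive, $y$, and $y^2$.

(b) The delay between emission and arrival may have any distribution up to a mixing time $t_{\rm m}<T$. Beyond $t_{\rm m}$, it has a nonincreasing probability density. The response of $x$ to an absorbed phonon is also nonincreasing in time.

Condition (b) expresses that, once phonons have spread over the chip, their flux can only fall as they are lost. None of the rates or weights in (a) and (b) needs to be known. These conditions cover the recombination model of Ref.~\cite{source}, a well-mixed substrate with any distribution of escape times, and the two in series. Under them we can take (see Appendix~\ref{app:growth})
\begin{equation}
X=\frac{4x(0)-(T-t_{\rm m})\,\dot x(0)}{4+s\,(T-t_{\rm m})}.
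\label{eq:X2}
\end{equation}

If the phonon channel is linear and time invariant, the single-rate model gives the share exactly (see Appendix~\ref{app:lag}):
\begin{equation}
F=1+\frac{\sum_{n\ge0}\dot x(nT)}{s\sum_{n\ge0}x(nT)}.
\label{eq:sum}
\end{equation}
We do not apply this sum rule to Ref.~\cite{source}, where the fitted source is nonlinear.

\subsection{Propagation of Phonons in the Substrate}

References~\cite{iaia,source} estimate the propagation time from a diffusivity $vd$, where $v$ is the speed of sound and $d$ is the substrate thickness. Free flights between diffusely reflecting planes have infinite lateral variance, however, so ordinary diffusive scaling fails. This is known from rarefied gas flow~\cite{borgers}. We therefore sum over the flights directly.

We take a chip of size $L_1\times L_2\times d$ with a single isotropic sound speed and specular edges. The source emits according to the cosine law. The top and bottom faces reflect according to the same law, with survival probabilities $a_{\rm t}$ and $a_{\rm b}$. We set $a=a_{\rm t}a_{\rm b}<1$ and $t_0=4d/v$, the familiar mean round-trip time~\cite{yang,lamagna}.

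The number of arrivals per unit area at the qubit, per emitted phonon, and their mean delay are (see Appendix~\ref{app:phonon})
\begin{align}
G&=\frac{a_{\rm b}}{L_1L_2}\sum_{\bm k}\frac{C_{\bm k}\,\phi_k^2}{1-a\phi_k^2},\label{eq:G}\\
\bar\tau&=\frac{a_{\rm b}t_0}{L_1L_2\,G}\sum_{\bm k}\frac{C_{\bm k}\,\phi_k e^{-kd}}{(1-a\phi_k^2)^2}.\label{eq:tau}
\end{align}
Here $\phi_k=kd\,K_1(kd)$, with $K_1$ a modified Bessel function and $\phi_0=1$. The sum runs over $\bm k=(\pi m_1/L_1,\pi m_2/L_2)$ with integers $m_i\ge0$. For a source at $\bm r'$ and a qubit at $\bm r$,
\begin{equation}
C_{\bm k}=\prod_{i=1,2}(2-\delta_{m_i0})\cos(k_ir_i)\cos(k_ir_i').
\end{equation}

For weak losses, the delay splits into a storage time and a transit time:
\begin{equation}
\bar\tau=\tau_{\rm s}+t_{\rm tr}+O(1-a),\qquad \tau_{\rm s}=\frac{t_0}{1-a}.
\label{eq:split}
\end{equation}
The storage time does not depend on position. For all positions of the source and qubit,
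\begin{equation}
\begin{aligned}
t_{\rm tr}&\le t_0\sum_{n\ge1}\min(1,\epsilon_n),\\
\epsilon_n&=2\phi_{\pi/L_1}^{2n}+2\phi_{\pi/L_2}^{2n}.
\end{aligned}
\label{eq:transit}
\end{equation}
The same $\epsilon_n$ controls mixing for any $a$. After $n$ round trips, all but at most a fraction $\epsilon_n$ of the surviving phonons are spread uniformly over the chip.

On a laterally unbounded substrate, the flux at a large distance $L$ from the source is
\begin{equation}
G(L)\simeq\frac{2a_{\rm b}\,d^2}{\pi(1-a)^2L^4}.
\label{eq:tail}
\end{equation}
A diffusion equation with absorption would give an exponential decay instead. It misses the rare grazing flights that cover the whole distance in one step.

\section{DISCUSSION AND ANALYSIS}

We now apply these results to the device of Ref.~\cite{source}, for which $T=25\us$. The reported values $t_{\rm p}\approx10\us$ and $1/s\approx10\us$ already give $F_{\rm p}\ge1-e^{-1}\approx63\%$, because $x(0)\le x(t_{\rm p})$.

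To go further, we represent the trace at a clock frequency of 1.42~GHz by the curve published with it, which has $1/s=9.1\us$. We use this curve as an interpolation of the data and do not assume the mechanism behind it. In units of $x_*=2.04\times10^{-5}$, it gives (see Appendix~\ref{app:data})
\begin{equation}
\begin{aligned}
x(0)&=0.367, & \dot x(0)&=0.0375\us^{-1},\\
x(t_{\rm p})&=0.665, & A&\ge21.7\us .
\end{aligned}
\label{eq:inputs}
\end{equation}
The fitted value of $s$ depends on the model of Ref.~\cite{source}. In the single-rate model, however, $x$ cannot decay faster than $e^{-st}$, and the falling part of the curve then requires $1/s<20\us$. Table~\ref{tab} lists the bounds for both values. We discuss the three channels in turn.

\begin{table}[b]
\caption{\label{tab}Lower bounds on the phonon share of the integrated ($F$) and peak ($F_{\rm p}$) QP density for the inputs of Eq.~(\ref{eq:inputs}), rounded down. Conditions (a) and (b) are used with $t_{\rm m}=10\us$.}
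\begin{ruledtabular}
\begin{tabular}{lcccc}
Phonon channel & $1/s$ ($\mu$s) & $X/x_*$ & $F$ & $F_{\rm p}$\\
\hline
Arbitrary & 9.1 & 0.367 & 65\% & 81\%\\
Arbitrary & 20 & 0.367 & 52\% & 66\%\\
(a) and (b) & 9.1 & 0.161 & 82\% & 91\%\\
(a) and (b) & 20 & 0.191 & 72\% & 82\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

(i) The short flight time of photons does not by itself show that they are a minor channel. Appendix~\ref{app:lag} constructs traces with the same $T$, $s$, and $t_{\rm p}$ in which photons carry 72\% of the poisoning. It also constructs traces with no lag in which phonons carry 86\%. A lag is thus neither sufficient nor necessary for phonon dominance. (The identification of photons in Ref.~\cite{mcm} also rests on other evidence, which we do not question.) The decisive quantity is $A/x(0)$. It is at least $59\us$ here, against a threshold of $36\us$ in Eq.~(\ref{eq:criterion}). Photons therefore carry at most 35\% of the poisoning, or at most 18\% under conditions (a) and (b).

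(ii) Direct diffusion was excluded in Ref.~\cite{source} by a finite-element calculation for a rectangular film. Appendix~\ref{app:diff} gives an analytical bound for a film of any shape with nonuniform trapping. If the trapping time is at most $20\us$ everywhere, diffusion contributes less than $10^{-12}$ of $A$.

(iii) Phonons cross the chip faster than the lag suggests. We use the reported dimensions $5\times2.5\times0.625$~mm$^3$ and $v=5$~km/s, slightly below the mode average of 5.7~km/s for silicon~\cite{lamagna}. Then $t_0=0.5\us$, and Eq.~(\ref{eq:transit}) gives $t_{\rm tr}<3.2\us$ even between opposite corners. The propagation delay fitted in Ref.~\cite{source} is $7.9\us$, more than twice this limit. The difference points to storage, either in the substrate or in the SFQ circuit. Table~\ref{tab} holds in both cases. We also find $\epsilon_{20}\approx0.01$ after 20 round trips, which take $10\us$ on average. This motivates our choice of $t_{\rm m}$, although it does not prove condition (b) for a real device.

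The junction-injection experiment of Ref.~\cite{iaia} provides a check. There $T=10\us$, and the trace rises for $30\us$ before decaying with a time constant of $60\us$, so $A/x(0)\ge90\us$. With $s=0.045\us^{-1}$~\cite{yelton}, Eq.~(\ref{eq:main}) gives $F\ge71\%$. This is consistent with the 20-fold suppression by phonon absorbers measured on the second chip. In addition, storage with no transit time produces the lag (see Appendix~\ref{app:lag})
\begin{equation}
t_{\rm p}=\frac{1}{s-1/\tau_{\rm s}}\,\ln\frac{1-e^{-sT}}{1-e^{-T/\tau_{\rm s}}}.
\label{eq:lag}
\end{equation}
For $\tau_{\rm s}=60\us$ this equals $30\us$, the whole observed lag. The agreement is a consistency check only, since $s$ was fitted to the same experiment.

Our conclusions have three limitations. First, the percentages in Table~\ref{tab} are only as accurate as the published curve, whose parameters its authors regard as qualitative. We have not analyzed raw data and give no statistical errors. Second, the $T_1$ measurement can bias $x(0)$. Averaging over a fixed window leaves the 65\% bound valid, and a mean offset of $2\us$ lowers the 82\% bound to 78\% (see Appendix~\ref{app:data}). Reference~\cite{source} also reports population outside the two qubit levels, whose decay could make $x(0)$ appear too small. For $1/s=9.1\us$, Eq.~(\ref{eq:criterion}) still holds if the true $x(0)$ is 60\% larger. Third, any delayed source outside the three channels, such as thermal radiation that persists after the clock stops, would be counted with the phonons. Likewise, $F$ concerns the QP density and does not count qubit transitions caused directly by photon absorption~\cite{houzet}.

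\section{SUMMARY AND OUTLOOK}

We have derived an optimal lower bound on the phonon share of QP poisoning from one recovery trace. For the published curve of Ref.~\cite{source}, it shows that phonons supply at least 65\% of the integrated QP density and 81\% of the peak density. Under conditions (a) and (b), these values become 82\% and 91\%. An exact solution for ballistic phonons separates their delay into storage and transit, and it limits the transit term to about one third of the observed lag.

These results can be used before a mitigation scheme is fabricated. Removing the phonon channel reduces the integrated QP density by the factor $1/(1-F)$. For this device the factor is at least 2.8, or 5.5 under conditions (a) and (b). Back-side absorbers~\cite{martinis,iaia,lamagna} shorten the storage time. As long as both faces scatter some phonons diffusely, the tail of Eq.~(\ref{eq:tail}) remains. In that regime, doubling the controller-qubit distance gains a factor of 16 and halving the substrate thickness gains a factor of 4. Structures that interrupt grazing flights are a natural next step for monolithic integration.

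\appendix

\section{Bound on the Phonon Share}\label{app:bound}

We absorb the photon generation rate into the $c_j$. Integrating Eq.~(\ref{eq:photon}) over the operation time gives, for $t\ge0$,
\begin{equation}
x_\gamma(t)=\sum_j\frac{c_j}{s_j}\left(1-e^{-s_jT}\right)e^{-s_jt}.
\end{equation}
Since $s_j\ge s$, we have $x_\gamma(0)\ge q\sum_jc_j/s_j$ and
\begin{equation}
\dot x_\gamma\le-sx_\gamma,\qquad x_\gamma(t)\le Xe^{-st}\qquad(t\ge0).
\label{eq:decay}
\end{equation}
Setting $t=t_{\rm p}$ proves Eq.~(\ref{eq:peak}). The total areas of the two channels satisfy
\begin{align}
A_\gamma&\equiv\int_{-T}^\infty x_\gamma\,\dd t=T\sum_j\frac{c_j}{s_j}\le\frac{TX}{q},\\
A_\ph&\equiv\int_{-T}^\infty x_\ph\,\dd t\ge\int_0^\infty(x-x_\gamma)\,\dd t\ge A-\frac Xs .
\end{align}
The ratio $F=A_\ph/(A_\ph+A_\gamma)$ increases with $A_\ph$ and decreases with $A_\gamma$, which proves Eq.~(\ref{eq:main}). Equation~(\ref{eq:X1}) is admissible because $x_\ph(0)\ge0$.

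To show optimality, take any trace allowed by the single-rate model, so that $\dot x+sx\ge0$ for $t>0$. Integration gives $x(0)\le sA$. Let photons generate QPs at the rate $sx(0)/q$ during the operation. Let phonons generate none for $t<0$ and generate them at the rate $\dot x+sx$ for $t>0$. These rates are nonnegative and reproduce the trace for all $t\ge0$. Every inequality above is then an equality with $X=x(0)$. Requiring the resulting $F$ to exceed $1/2$ gives Eq.~(\ref{eq:criterion}).

\section{Growth of the Phonon-Induced Quasiparticle Density}\label{app:growth}

Let $u=t+T$ be the time since the clock started. We say that a function $f\ge0$ on $u>0$ has order $m$ if $f(u)/u^m$ is nonincreasing. A function of order $m$ also has every higher order, and nonnegative combinations preserve the order.

During the operation, condition (a) gives $\dot y=g_{\rm S}-s_{\rm S}y-ry^2$ with nonnegative constants and $y=0$ at $u=0$. Then $\ddot y=-(s_{\rm S}+2ry)\dot y$, so $\dot y$ stays nonnegative and $y$ is concave. After the operation, $y$ does not increase. Thus $y$ has order 1 and $y^2$ has order 2. The rectangular drive has order 0, so the emission rate $E(u)$ has order 2.

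Convolution with a nonincreasing function $h\ge0$ raises the order by at most one. Indeed,
\begin{equation}
\frac{(h*f)(u)}{u^{m+1}}=\int_0^1h\big(u(1-z)\big)\,\frac{f(uz)}{(uz)^m}\,z^m\,\dd z ,
\end{equation}
and the integrand is nonincreasing in $u$ if $f$ has order $m$.

By condition (b), the delay distribution consists of a measure $\nu$ on $[0,t_{\rm m}]$ and a nonincreasing density $p(\tau-t_{\rm m})$ for $\tau>t_{\rm m}$. With $h$ the response to an absorbed phonon,
\begin{equation}
x_\ph=\int(h*E)(u-\tau)\,\nu(\dd\tau)+(h*p*E)(u-t_{\rm m}).
\end{equation}
Every term has the form $f(u-\tau)$, with $f$ of order 4 and $\tau\le t_{\rm m}$. For $u>t_{\rm m}$,
\begin{equation}
\frac{f(u-\tau)}{(u-t_{\rm m})^4}=\frac{f(u-\tau)}{(u-\tau)^4}\left(\frac{u-\tau}{u-t_{\rm m}}\right)^4
\end{equation}
is a product of nonnegative, nonincreasing factors. Hence $x_\ph/(u-t_{\rm m})^4$ is nonincreasing, and $\dot x_\ph\le4x_\ph/(T-t_{\rm m})$ for $t\ge0$. Adding the first inequality of Eq.~(\ref{eq:decay}) gives
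\begin{equation}
\dot x\le\frac{4(x-x_\gamma)}{T-t_{\rm m}}-sx_\gamma\qquad(t\ge0).
\label{eq:slope}
\end{equation}
Solving for $x_\gamma$ at $t=0$ proves Eq.~(\ref{eq:X2}).

\section{Peak Lag and Sum Rule in the Single-Rate Model}\label{app:lag}

We first construct a lag with photon dominance. Let photons produce a density $x_0$ at $t=0$. Let phonons generate QPs at the rate $(1+\eta)sx_0$ for $0<t<t_{\rm p}$ and at no other time, with $\eta>0$. The trace rises until $t_{\rm p}$ and then falls. The areas are $A_\gamma=Tx_0/q$ and $A_\ph=(1+\eta)x_0t_{\rm p}$. As $\eta\to0$, the photon share tends to $T/(T+qt_{\rm p})$. This is 0.728 for $T=25\us$, $t_{\rm p}=10\us$, and $1/s=9.1\us$.

Next, let phonons be emitted at a constant rate during the operation and arrive with the delay density $\lambda e^{-\lambda\tau}$, where $\lambda=1/\tau_{\rm s}$. Up to a constant factor, the impulse response of both channels together obeys
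\begin{equation}
\dot h=-sh+F\lambda e^{-\lambda t},\qquad h(0)=1-F,
\end{equation}
and $\dot x(t)\propto h(t+T)-h(t)$ for $t\ge0$. Differentiating shows that $e^{st}\dot h$ is nonincreasing. There is therefore no lag if $\dot h(0)\le0$, that is, if $F\le s\tau_{\rm s}/(1+s\tau_{\rm s})$. This limit is 0.868 for $1/s=9.1\us$ and $\tau_{\rm s}=60\us$. For $F=1$, we have $h\propto e^{-\lambda t}-e^{-st}$, and the peak condition $h(t_{\rm p}+T)=h(t_{\rm p})$ gives Eq.~(\ref{eq:lag}).

Finally, consider any linear, time-invariant phonon channel with no weight at exactly zero delay. Let $S(u)$ be the density a time $u$ after the clock is switched on and left running. Let $g_\gamma$ and $g_\ph$ be the steady generation rates, so that $F=g_\ph/(g_\gamma+g_\ph)$. Then $S(0)=0$, $\dot S(0)=g_\gamma$, $S(\infty)=(g_\gamma+g_\ph)/s$, and $\dot S(\infty)=0$. Since $x(t)=S(t+T)-S(t)$ for $t\ge0$, both sums in Eq.~(\ref{eq:sum}) telescope:
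\begin{equation}
\sum_{n\ge0}x(nT)=\frac{g_\gamma+g_\ph}{s},\qquad\sum_{n\ge0}\dot x(nT)=-g_\gamma .
\end{equation}
This proves the sum rule.

\section{Extraction of Inputs from the Published Trace}\label{app:data}

Appendix~E of Ref.~\cite{source} describes the data with $r=1/(42\,\mathrm{ns})$, $s=1/(9.1\us)$, $g_{\rm SFQ}=216\,\mathrm{s}^{-1}$, $\alpha=1.04\times10^{-2}$, and a delay of $7.9\us$. We measure time in $\mu$s and $x$ in units of $x_*=\alpha g_{\rm SFQ}/s$. With $b=\sqrt{rg_{\rm SFQ}}=0.07171$, the curve solves $\dot x=s(f-x)$ with $x(-17.1)=0$ and
\begin{equation}
f(t)=\begin{cases}\tanh^2[b(t+17.1)],&t<7.9,\\[2pt] [b(t-7.9)+\coth 25b]^{-2},&t\ge7.9.\end{cases}
\end{equation}

Thus $x(0)=s\int_{-17.1}^0f(t)e^{st}\,\dd t$. At five equally spaced points, the integrand equals 0, 0.0216, 0.1167, 0.3293, and 0.7081. Simpson's rule gives $x(0)=0.367$, and halving the step leaves these digits unchanged. The slope is $\dot x(0)=s(0.708-0.367)=0.0375$. The same rule gives $x(10)=0.665$, $x(25)=0.375$, and $x(35)=0.218$. In the single-rate model, the last two values require a trapping rate of at least $\ln(0.375/0.218)/10=0.054$.

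For the area, $\int_0^\infty f\,\dd t=7.9+\tanh(17.1b)/b=19.63$. We discard the part beyond $t=160$, the longest recovery time quoted in Ref.~\cite{source}. This leaves $\int_0^{160}f\,\dd t=18.47$. Since $x(160)<0.01$,
\begin{equation}
A\ge\int_0^{160}f\,\dd t+\frac{x(0)-x(160)}{s}>21.7 .
\end{equation}

A $T_1$ measurement averages $x$ over a short time after $t$~\cite{source}. We model this by $\bar x(t)=\int x(t+\tau)\,W(\dd\tau)$, with a fixed probability distribution $W$ on $\tau\ge0$ whose mean is $\tau_W$. The area under $\bar x$ is at most $A$. If $x$ rises across the first window, then $\bar x(0)\ge x(0)$. Equations~(\ref{eq:main}) and (\ref{eq:X1}) therefore remain valid when evaluated with $\bar x$.

For Eq.~(\ref{eq:X2}), we average the linear inequality~(\ref{eq:slope}) over $W$. In the single-rate model, Jensen's inequality gives $\bar x_\gamma(0)\ge e^{-s\tau_W}x_\gamma(0)$. It thus suffices to multiply $X$ by $e^{s\tau_W}$. For $\tau_W=2\us$, this gives $X=0.200$ and $F\ge78\%$.

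\section{Diffusion of Quasiparticles in a Film of Arbitrary Shape}\label{app:diff}

Let the QP density in a film with reflecting edges obey
\begin{equation}
\partial_tx=\nabla\cdot(D\nabla x)-s(\bm r)x-rx^2+g,
\end{equation}
with $0<D(\bm r)\le D_0$, $s(\bm r)\ge s_0$, and $x=0$ initially. The time integrals $Y=\int x\,\dd t\ge0$ and $Q=\int g\,\dd t$ satisfy
\begin{equation}
-\nabla\cdot(D\nabla Y)+s_0Y\le Q .
\end{equation}
We use Agmon's method of exponential weights~\cite{agmon}. Let $\ell(\bm r)$ be the distance from the injection region, and set $Z=e^{\kappa\ell}Y$ with $0<\kappa<\sqrt{s_0/D_0}$. We multiply by $e^{2\kappa\ell}Y$ and integrate by parts. Because $\ell=0$ wherever $Q\ne0$,
\begin{equation}
\int\left[D|\nabla Z|^2+\left(s_0-D\kappa^2|\nabla\ell|^2\right)Z^2\right]\le\int QZ .
\end{equation}
Since $|\nabla\ell|\le1$, the Cauchy-Schwarz inequality gives $\|Z\|_2\le\|Q\|_2/(s_0-D_0\kappa^2)$. A second application bounds the mean of $Y$ over an area $\Sigma$ at a distance of at least $L$:
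\begin{equation}
\langle Y\rangle\le\frac{e^{-\kappa L}\,\|Q\|_2}{(s_0-D_0\kappa^2)\sqrt\Sigma}.
\end{equation}
From Ref.~\cite{source} we take $D_0=1.2\,\mathrm{cm^2/s}$, $L=2.5$~mm, and the deliberately excessive injection $Q=1$ over $4000\,\mu\mathrm m^2$. With $s_0=1/(20\us)$, $\kappa=0.018\,\mu\mathrm m^{-1}$, and $\Sigma=1\,\mu\mathrm m^2$, we obtain $\langle Y\rangle<2\times10^{-16}\us$. The area of the published trace exceeds $4\times10^{-4}\us$.

\section{Exact Solution for Phonon-Mediated Propagation}\label{app:phonon}

A phonon leaving one face according to the cosine law reaches the other at a lateral displacement $\bm\rho$ after a time $R/v$, where $R^2=d^2+\rho^2$. The density of $\bm\rho$ is the standard view factor of radiative transfer~\cite{siegel}, which we write as a mixture of Gaussians:
\begin{equation}
P(\bm\rho)=\frac{d^2}{\pi R^4}=\int_0^\infty e^{-z}\,\frac{z}{\pi d^2}\,e^{-z\rho^2/d^2}\,\dd z .
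\end{equation}
One flight thus acts as the heat kernel $(4\pi\sigma)^{-1}e^{-\rho^2/4\sigma}$ with random $\sigma=d^2/4z$, where $z$ is exponentially distributed with unit mean. Its Fourier transform is $\langle e^{-k^2\sigma}\rangle=kd\,K_1(kd)=\phi_k$. The time-weighted kernel $PR/v=d^2/(\pi vR^3)$ has the transform $(2d/v)e^{-kd}$.

The specular edges are included by the method of images. After $n$ round trips, the arrival density divided by the uniform density is
\begin{equation}
\theta_n=\sum_{\bm k}C_{\bm k}\phi_k^{2n}.
\end{equation}
The survival probability up to that arrival is $a_{\rm b}a^{n-1}$, and summing over $n$ gives Eq.~(\ref{eq:G}). The delay is the sum of $2n$ flight times. Weighting by it replaces $\phi_k^{2n}$ with $2n(2d/v)e^{-kd}\phi_k^{2n-1}$, and summing over $n$ gives Eq.~(\ref{eq:tau}).

As $a\to1$, only the $\bm k=0$ terms diverge. The sum in Eq.~(\ref{eq:tau}) is $(1-a)^{-2}+O(1)$. The sum in Eq.~(\ref{eq:G}) is $(1-a)^{-1}+\sum_n(\theta_n-1)+O(1-a)$. Their ratio yields Eq.~(\ref{eq:split}) with
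\begin{equation}
t_{\rm tr}=t_0\sum_{n\ge1}(1-\theta_n).
\end{equation}

To bound $\theta_n$, let $\sigma_{(n)}$ be the sum of $2n$ independent copies of $\sigma$, and set $\zeta_i=\exp(-\pi^2\sigma_{(n)}/L_i^2)$. Then $\theta_n=\langle\Theta_1\Theta_2\rangle$. Here $\Theta_i$ is the mean, over the two angles $\beta=\pi(r_i\pm r_i')/L_i$, of
\begin{multline}
1+2\sum_{m\ge1}\zeta_i^{m^2}\cos m\beta\\
=\prod_{j\ge1}(1-\zeta_i^{2j})\left(1+2\zeta_i^{2j-1}\cos\beta+\zeta_i^{4j-2}\right).
\end{multline}
The right side is Jacobi's triple product, which is positive and smallest at $\beta=\pi$. At that angle the series on the left alternates with decreasing terms, so $\Theta_i\ge\max(0,1-2\zeta_i)$. It follows that $\Theta_1\Theta_2\ge1-2\zeta_1-2\zeta_2$. Since $\langle\zeta_i\rangle=\phi_{\pi/L_i}^{2n}$,
\begin{equation}
\theta_n\ge\max(0,1-\epsilon_n).
\end{equation}
This proves Eq.~(\ref{eq:transit}) and the statement on mixing. For the chip of Ref.~\cite{source}, $\phi_{\pi/L_1}^2=0.7691$ and $\phi_{\pi/L_2}^2=0.4845$. Then $\epsilon_n>1$ for $n\le3$ and $\sum_{n\ge4}\epsilon_n<3.25$, so $t_{\rm tr}<6.25\,t_0$.

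For the unbounded substrate, we use a standard result on random sums~\cite{ekm}. Let independent, identically distributed positive variables have a regularly varying tail. Let their number $N$ be independent of them, with $\langle(1+\eta)^N\rangle<\infty$ for some $\eta>0$. Then the tail of their sum is asymptotic to $\langle N\rangle$ times the tail of one term.

Here $\Pr(\sigma>w)=1-e^{-d^2/4w}\simeq d^2/4w$. Taking $N=2n$ with probability $(1-a)a^{n-1}$ gives, as $w\to\infty$,
\begin{equation}
H(w)\equiv\sum_{n\ge1}a^{n-1}\Pr(\sigma_{(n)}>w)\simeq\frac{d^2}{2(1-a)^2w}.
\end{equation}
Define $\psi(z)=e^{-1/4z}/4\pi z$, so that $G(L)=a_{\rm b}L^{-2}\sum_na^{n-1}\langle\psi(\sigma_{(n)}/L^2)\rangle$. Integration by parts gives
\begin{equation}
L^4G(L)=a_{\rm b}\int_0^\infty\frac{\psi'(z)}{z}\,\big[L^2z\,H(L^2z)\big]\,\dd z .
\end{equation}
The bracket is bounded and tends to $d^2/[2(1-a)^2]$ as $L\to\infty$. The function $\psi'(z)/z$ is absolutely integrable, and its integral is $\int_0^\infty\psi(z)z^{-2}\,\dd z=4/\pi$. Dominated convergence proves Eq.~(\ref{eq:tail}).

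\end{document}
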